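\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the instability of magnetic skyrmions\\
above the phase transition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau-Lifshitz energy with Dzyaloshinskii-Moriya interaction and quartic potential has an explicit critical point, the magnetic skyrmion. Ibrahim and Shimizu proved that it is unstable as soon as the interaction coefficient $r$ exceeds $1$, using a Fourier analysis of the Hessian and a sharp Hardy inequality. We give a direct proof. A linear change of variables, which compresses the skyrmion along one axis and stretches it along the other, changes the energy by exactly $8\pi(1-r^2)t^2/(1-t^2)$, where $t\in(-1,1)$ measures the distortion. The limit $t\to0$ gives the instability. The limit $t\to1$ gives their second theorem, that the energy is unbounded below in the homotopy class of the skyrmion.
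\end{abstract}

\section{Introduction}\label{S1}

This note concerns the Landau-Lifshitz energy
\[
E_4[\bn]=D[\bn]+rH[\bn]+V_4[\bn],\qquad \bn:\R^2\to\Sph,
\]
with a parameter $r>0$. Its three terms are
\begin{gather*}
D[\bn]:=\frac12\int_{\R^2}|\nabla\bn|^2\,dx,\qquad
H[\bn]:=\int_{\R^2}(\bn-\be_3)\cdot\nabla\times\bn\,dx,\\
V_4[\bn]:=\frac18\int_{\R^2}|\bn-\be_3|^4\,dx=\frac12\int_{\R^2}(1-n_3)^2\,dx,
\end{gather*}
where $\nabla\times\bn=(\rd_2n_3,\,-\rd_1n_3,\,\rd_1n_2-\rd_2n_1)$. The map $\bn$ models the magnetization of a thin chiral magnet. The terms $D$ and $H$ are the exchange and Dzyaloshinskii-Moriya energies, and $V_4$ accounts for an applied field and anisotropy. Increasing $r$ amounts to weakening the potential.

As in \cite{DM,IS}, we work in the space
\[
\cM_4:=\{\bn:\R^2\to\Sph\ :\ D[\bn]+V_4[\bn]<\infty\}
\]
with the distance $d(\bn,\bmm):=\|\bn-\bmm\|_{L^4}+\|\nabla(\bn-\bmm)\|_{L^2}$, and we denote the degree by
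\[
Q[\bn]:=\frac1{4\pi}\int_{\R^2}\bn\cdot\rd_1\bn\times\rd_2\bn\,dx.
\]
For every $r>0$, the \emph{skyrmion}
\[
\bh^{2r}(x):=\bh\Big(\frac{x}{2r}\Big),\qquad
\bh(y):=\frac{(-2y_2,\ 2y_1,\ |y|^2-1)}{1+|y|^2},
\]
is a critical point of $E_4$ of degree $-1$. D\"oring and Melcher \cite{DM} showed that it minimizes $E_4$ in this degree when $r\le1$. Their proof rests on the identity
\begin{equation}\label{fact}
E_4[\bn]=4\pi r^2Q[\bn]+(1-r^2)D[\bn]+\frac{r^2}2\int_{\R^2}|\cD_1^r\bn+\bn\times\cD_2^r\bn|^2\,dx,
\end{equation}
in which $\cD_j^r\bn:=\rd_j\bn-r^{-1}\be_j\times\bn$. The main theorem of Ibrahim and Shimizu \cite{IS} says that beyond this range the skyrmion is not even a local minimizer.

\begin{thm}[{\cite[Theorem 1]{IS}}]\label{T1}
Let $r>1$. Then $\bh^{2r}$ is unstable: every neighborhood of $\bh^{2r}$ in $\cM_4$ contains a map $\bn$ with $E_4[\bn]<E_4[\bh^{2r}]$.
\end{thm}

The proof in \cite{IS}, which builds on \cite{LM,LZ}, writes the Hessian in a moving frame and splits it into Fourier modes. A ground state substitution and a scaling limit then reduce the third mode to a Hardy inequality with sharp constant. We know of no other proof in the literature.

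Our proof replaces all of these steps by the evaluation of $E_4$ on the maps
\begin{equation}\label{family}
\bn_t(x):=\bh\Big(\frac{1+t}{2r}\,x_1,\ \frac{1-t}{2r}\,x_2\Big),\qquad -1<t<1,
\end{equation}
which satisfy $\bn_0=\bh^{2r}$. The energy density of $\bn_t$ turns out to be a constant multiple of $(1-\bn_t\cdot\be_3)^2$, and one elementary integral gives
\begin{equation}\label{key}
E_4[\bn_t]-E_4[\bh^{2r}]=8\pi(1-r^2)\,\frac{t^2}{1-t^2}.
\end{equation}
Theorem \ref{T1} follows by letting $t\to0$. Letting $t\to1$ instead, we obtain the second theorem of \cite{IS}, which is proved there by a separate gluing construction.

\begin{thm}[{\cite[Theorem 2]{IS}}]\label{T2}
Let $r>1$. Then
\[
\inf\{E_4[\bn]\ :\ \bn\in\cM_4,\ Q[\bn]=-1\}=-\infty.
\]
\end{thm}

Thus a single curve of degree $-1$ maps leaves the skyrmion and runs down to energy $-\infty$, with strictly decreasing energy all the way.

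The deformation \eqref{family} has a history. Elongation of skyrmions is known in physics as the elliptical instability and goes back to Bogdanov and Hubert \cite{BH}; see also \cite{Leo,BS}. The profile $\bh$ with two independent length scales is used as a trial function in \cite{Ell}. The closest earlier work is that of Barton-Singer, Ross and Schroers \cite{BRS}. They solved the Bogomol'nyi equation $\cD_1^r\bn+\bn\times\cD_2^r\bn=0$ in terms of an arbitrary holomorphic function, and the maps $\bn_t$ are the distorted skyrmions which they obtain from linear functions. Their energy is the critically coupled one, $r=1$ in our normalization. Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} also exhibit a nontrivial family of minimizers at $r=1$, and they extend Theorem \ref{T2} to all degrees. For stability and minimality with other potentials, see \cite{Mel,LM,Li}.

What we add is the use of the maps $\bn_t$ as competitors when $r>1$. The identity \eqref{fact} explains this choice. On solutions of the Bogomol'nyi equation of degree $-1$ it reads $E_4=-4\pi r^2+(1-r^2)D$. For $r>1$, the conformal map $\bh^{2r}$ should therefore have more energy than its non-conformal neighbors $\bn_t$. This is only motivation: the proofs below use neither \eqref{fact} nor any other cited result.

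Section \ref{S2} establishes \eqref{key}. Theorems \ref{T1} and \ref{T2} are deduced in Sections \ref{S3} and \ref{S4}. The Appendix, which is not needed for either theorem, shows that the perturbation can also be taken with compact support, as it is in \cite{IS}.

\section{Energy of the stretched skyrmion}\label{S2}

Put
\begin{equation}\label{w}
w(y):=1-h_3(y)=\frac2{1+|y|^2},\qquad\text{so that}\qquad
\int_{\R^2}w^2\,dy=\int_0^\infty\frac{8\pi\rho\,d\rho}{(1+\rho^2)^2}=4\pi.
\end{equation}
Under a change of variables in $\bh$, each of the relevant densities is an explicit multiple of $w^2$.

\begin{lem}\label{L1}
Let $\Phi:\R^2\to\R^2$ be smooth, and let $\bn=\bh\circ\Phi$ and $f=w\circ\Phi$. Then
\begin{align*}
|\nabla\bn|^2&=f^2|\nabla\Phi|^2, &
(\bn-\be_3)\cdot\nabla\times\bn&=-f^2\Div\Phi,\\
(1-n_3)^2&=f^2, &
\bn\cdot\rd_1\bn\times\rd_2\bn&=-f^2\det\nabla\Phi,
\end{align*}
where $|\nabla\Phi|^2=\sum_{j,k}(\rd_j\Phi_k)^2$. In particular, the integrand of $E_4[\bn]$ is
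\begin{equation}\label{dens}
\tfrac12\,w(\Phi)^2\big(|\nabla\Phi|^2-2r\Div\Phi+1\big).
\end{equation}
\end{lem}

\begin{proof}
Write $\bh=\be_3+w\bY$ with $\bY(y):=(-y_2,y_1,-1)$. Then
\[
\bn-\be_3=f\bX,\qquad \bX:=(-\Phi_2,\Phi_1,-1),
\]
which gives $1-n_3=f$. Since $\nabla f\times\bX$ is orthogonal to $\bX$ and $\nabla\times\bX=(\Div\Phi)\be_3$, it also gives
\[
(\bn-\be_3)\cdot\nabla\times\bn=f^2\,\bX\cdot\nabla\times\bX=-f^2\Div\Phi.
\]

The other two identities express the conformality of stereographic projection. From $\rd_jw=-y_jw^2$ we get $\rd_j\bh=w(\rd_j\bY-y_jw\bY)$. As $\rd_j\bY\cdot\rd_k\bY=\delta_{jk}$, $\bY\cdot\rd_j\bY=y_j$ and $w|\bY|^2=2$, it follows that
\[
\rd_j\bh\cdot\rd_k\bh=w^2\delta_{jk}.
\]
So $\rd_1\bh$ and $\rd_2\bh$ are orthogonal tangent vectors of length $w>0$, and $\bh\cdot\rd_1\bh\times\rd_2\bh=\pm w^2$ with a constant sign. The sign is negative, because $(\bh,\rd_1\bh,\rd_2\bh)=(-\be_3,2\be_2,-2\be_1)$ at the origin. The chain rule finishes the proof.
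\end{proof}

\begin{prop}\label{P1}
Let $r>0$ and $|t|<1$. Then $\bn_t\in\cM_4$, $Q[\bn_t]=-1$, and \eqref{key} holds.
\end{prop}

\begin{proof}
We apply Lemma \ref{L1} to $\Phi(x)=A_tx$, where $A_t:=\frac1{2r}\operatorname{diag}(1+t,1-t)$. Here
\[
|A_t|^2=\frac{1+t^2}{2r^2},\qquad \tr A_t=\frac1r,\qquad \det A_t=\frac{1-t^2}{4r^2}.
\]
All four densities in the lemma are constant multiples of $w(A_tx)^2$, and this function has integral $4\pi/\det A_t$ by \eqref{w}. Hence they are absolutely integrable, $\bn_t\in\cM_4$, and $Q[\bn_t]=-1$. By \eqref{dens},
\[
E_4[\bn_t]=\frac{2\pi}{\det A_t}\Big(\frac{1+t^2}{2r^2}-2+1\Big)
=4\pi\,\frac{1+t^2-2r^2}{1-t^2}
=\frac{8\pi(1-r^2)}{1-t^2}-4\pi.
\]
Subtracting the value at $t=0$ yields \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $r>1$. By Proposition \ref{P1}, we have $\bn_t\in\cM_4$ and $E_4[\bn_t]<E_4[\bh^{2r}]$ whenever $0<|t|<1$. It remains to check that $d(\bn_t,\bn_0)\to0$ as $t\to0$.

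Since $\bh$ is smooth, $\bn_t\to\bn_0$ and $\nabla\bn_t\to\nabla\bn_0$ pointwise. For $|t|\le\frac12$ we have $|A_tx|\ge|x|/(4r)$ and $|A_t|\le1$. Lemma \ref{L1} and the identity $|\bh-\be_3|^2=2w$ then give
\[
|\bn_t-\be_3|^4+|\nabla\bn_t|^2=(4+|A_t|^2)\,w(A_tx)^2\le5\,w\Big(\frac x{4r}\Big)^2.
\]
The right side is integrable and independent of $t$. By dominated convergence, $\|\bn_t-\bn_0\|_{L^4}+\|\nabla(\bn_t-\bn_0)\|_{L^2}\to0$. \qed

\begin{remark}
In polar coordinates $(\rho,\psi)$, the direction of instability is
\[
\rd_t\bn_t\big|_{t=0}=x_1\rd_1\bh^{2r}-x_2\rd_2\bh^{2r}
=\rho\cos(2\psi)\,\rd_\rho\bh^{2r}-\sin(2\psi)\,\rd_\psi\bh^{2r}.
\]
It lies in the second Fourier mode of the decomposition in \cite{IS}, whereas the argument there reaches the threshold $r=1$ through the third.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}

By Proposition \ref{P1}, each $\bn_t$ belongs to $\cM_4$ and has degree $-1$. For $r>1$, the right side of \eqref{key} tends to $-\infty$ as $t\to1-$. \qed

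\section{Appendix: compactly supported perturbations}\label{S5}

The difference $\bn_t-\bh^{2r}$ decays only like $|x|^{-1}$, as does $\bh^{2r}-\be_3$ itself. A cut-off shows that the instability does not depend on this tail.

\begin{prop}\label{P2}
Let $r>1$. There are maps $\bmm_t\in\cM_4$, $|t|\le\frac12$, smooth in $(t,x)$ and equal to $\bh^{2r}$ outside a fixed ball, such that $\bmm_0=\bh^{2r}$ and
\[
E_4[\bmm_t]-E_4[\bh^{2r}]=-ct^2+o(t^2)\quad\text{as }t\to0,\qquad\text{for some }c>0.
\]
\end{prop}

\begin{proof}
Take a radial function $\chi\in C_0^\infty(\R^2;[0,1])$ equal to $1$ on the unit ball. For $1\le R\le\infty$, set
\[
\zeta_R(x):=\chi(x/R)\,(x_1,-x_2),\qquad \Phi_{t,R}(x):=\frac{x+t\zeta_R(x)}{2r},
\]
so that $\bh\circ\Phi_{t,\infty}=\bn_t$. Let $e_R(t,x)$ be the density \eqref{dens} for $\Phi=\Phi_{t,R}$, and let $F_R(t):=\int_{\R^2}e_R(t,x)\,dx=E_4[\bh\circ\Phi_{t,R}]$.

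Below, $C$ depends only on $r$ and $\chi$. We have $|\zeta_R|\le|x|$ and $|\nabla\zeta_R|\le C$, and hence $|\Phi_{t,R}|\ge|x|/(4r)$ for $|t|\le\frac12$. The last factor in \eqref{dens} is therefore a quadratic polynomial in $t$ with coefficients bounded by $C$. Since $|\nabla^k(w^2)(y)|\le C(1+|y|)^{-4-k}$ for $k\le2$, we obtain
\[
|\rd_t^ke_R(t,x)|\le C(1+|x|)^{-4},\qquad k=0,1,2,\quad |t|\le\tfrac12.
\]
So $F_R$ is $C^2$ and may be differentiated under the integral. Moreover $e_R=e_\infty$ for $|x|<R$, and thus, by \eqref{key},
\[
\lim_{R\to\infty}F_R''(0)=F_\infty''(0)=16\pi(1-r^2)<0.
\]
Finally, \eqref{dens} shows that $e_R(-t,x_1,x_2)=e_R(t,x_2,x_1)$, so $F_R$ is even and $F_R'(0)=0$. The maps $\bmm_t:=\bh\circ\Phi_{t,R}$, with $R$ finite and large, have the required properties.
\end{proof}

In particular, the Hessian of $E_4$ is negative on the smooth, compactly supported tangent field $\rd_t\bmm_t|_{t=0}$, and Theorem \ref{T1} remains true when distances are measured in $H^1$ or in any $C^k$ norm.

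\end{document}
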